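\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\midr}{mid}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Sorted Seminorms, Weak Connectivity\\ and the Complexity of Ergodic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Markov--Dobrushin coefficient of a stochastic matrix is less than one only when every two rows overlap. De Pasquale, Smith, Bullo and Valcher asked for an ergodic coefficient that is less than one under weak connectivity.

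We construct such coefficients and determine the cost of evaluating them. Given any lower bound on the nonzero weights, an explicit sorted $\ell_1$ norm induces a coefficient that is less than one exactly on the Sarymsakov matrices. With self-loops, these are the matrices whose graph has a globally reachable node. We prove that every permutation-invariant seminorm contracting these matrices has an NP-hard induced coefficient, and that every common polynomial Lyapunov function has exponential degree. Nevertheless, there is a submultiplicative matrix seminorm that is less than one on all of them and is computable exactly in polynomial time. Finally, we characterize the graphs with self-loops for which the lower bound on the weights can be removed.
\end{abstract}

\section{Introduction}

\subsection*{Problem description and motivation}
Markov proved ergodicity in 1906 by showing that a single step of a chain shrinks a distance~\cite{Markov}. Half a century later, Dobrushin~\cite{Dobrushin} and Hajnal~\cite{Hajnal} carried this argument to all scrambling matrices. In 1961 Sarymsakov~\cite{Sarymsakov} found a much larger class of matrices whose products converge. His class, like the switching networks of modern consensus theory, is analyzed by multiplying matrices until the product is scrambling.

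Consider row-stochastic $n\times n$ matrices $A(k)$, and the averaging and flow systems
\begin{equation}\label{eq:systems}
x(k+1)=A(k)x(k),\qquad \pi(k+1)=A(k)^\top\pi(k).
\end{equation}
One step of either system is controlled by the Markov--Dobrushin coefficient
\[
\tau_1(A)=1-\min_{i\ne j}\sum_{l}\min\{a_{il},a_{jl}\}.
\]
This number equals one as soon as two nodes have no common out-neighbor. It gives no information about a long path or a ring. Yet consensus is reached whenever each graph has self-loops and a globally reachable node, and the nonzero weights are at least some $\alpha>0$~\cite{Moreau,CMA}.

De Pasquale, Smith, Bullo and Valcher~\cite{DSBV} identified ergodic coefficients with induced matrix seminorms and built a semicontraction theory on them. As a long-term open problem, they asked for a coefficient that is less than one under weak connectivity. Ofir and Morse~\cite{OM} have since shown that no seminorm works for all such graphs and all weights at once. Several questions remain. Is there an explicit coefficient under the standard bound $\alpha$ on the weights? Can it have an efficient formula, as $\tau_1$ does? Could a polynomial Lyapunov function serve instead? For which graphs is the bound $\alpha$ needed?

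\subsection*{Contributions}
We answer these four questions.

First, we give an explicit coefficient. Center $x$ at the midpoint of its range, sort the absolute values of the entries, and add them with geometric weights. The result is a seminorm that depends only on $n$ and $\alpha$. Among matrices with nonzero entries at least $\alpha$, its induced coefficient is less than one \emph{if and only if} the matrix is a Sarymsakov matrix (Theorem~\ref{thm:main}). This yields strict Lyapunov functions, independent of time and of the graph, for both systems~\eqref{eq:systems} and for their nonlinear and continuous-time versions.

Second, we show that no induced coefficient that is independent of the labeling of the nodes can have an efficient formula, unless $\mathrm P=\mathrm{NP}$. If a permutation-invariant seminorm contracts averaging along every spanning tree, then its induced coefficient is NP-hard (Theorem~\ref{thm:hard}). One reduction works for all such seminorms. Without any symmetry assumption, polyhedral seminorms need at least $2^n-2$ facets, and polynomial Lyapunov functions need exponential degree (Theorem~\ref{thm:size}).

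Third, we get around this obstruction. Bounds on products require submultiplicativity, but they do not require the coefficient to be induced. We construct a submultiplicative, label-independent matrix seminorm that is less than one on the whole class and is evaluated exactly by linear programs of polynomial size (Theorem~\ref{thm:lp}). The running time is polynomial in the bit length of $\alpha$, so exponentially small weights are allowed.

Fourth, we characterize the graphs with self-loops that admit one coefficient for all positive weights (Theorem~\ref{thm:graphs}). A strongly connected graph does so only if it is scrambling, even when the coefficient is tailored to that graph.

\subsection*{Literature review}
Ergodic coefficients generated by vector norms are treated in~\cite{Seneta,IS}. Le\v{s}anovsk\'y~\cite{Les} and K\"uhne and Rhodius~\cite{KR} showed that $\tau_1$ is the only one that is at most one on all stochastic matrices. Our coefficients therefore exceed one on some matrices outside the class of interest. Submultiplicative consensus seminorms were studied by Ofir, Liu, Morse and Anderson~\cite{OLMA}. The impossibility theorem of~\cite{OM} concerns classes that are dense among all stochastic matrices. Theorem~\ref{thm:graphs} adapts its argument, which goes back to~\cite{Hajnal}, to a single graph. For this we reverse an arc along a cycle, as in the theory of flow semigroups~\cite{HNP}.

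Convergence of products of Sarymsakov matrices is classical, as are exponentially small bounds on the rate obtained from blocks of $n-1$ factors~\cite{Sarymsakov,Seneta}; see~\cite{Hsu} for recent extensions. The existence of \emph{some} contracting seminorm for a compact convergent class follows from Rota and Strang~\cite{RS}. Their seminorm is a supremum over all products from the class, and comes with no efficient method of evaluation. Section~\ref{sec:lp} borrows their rescaling idea and replaces the sets of products by tractable convex sets. An instance-dependent contracting seminorm for lazy Bellman operators appears in~\cite{CCSW}. Sorted norms are due to Lorentz~\cite{Lorentz}. Hendrickx and Tsitsiklis~\cite{HT} used geometrically weighted sums of sorted states as monotone quantities in cut-balanced networks. We assume no balance.

Quadratic Lyapunov functions are known to fail for switching consensus~\cite{JLM,OT}. For general switched systems there is no uniform bound on the degree or the number of facets of a Lyapunov function~\cite{MBC,AJ}. Theorem~\ref{thm:size} gives exponential bounds for averaging itself. Matrix $p$-norms are NP-hard for rational $p>1$, $p\ne2$~\cite{HO}. In Theorem~\ref{thm:hard} the seminorm is not specified, and hardness is derived from symmetry and contractivity.

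\subsection*{Paper organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sorted} introduces the sorted coefficient. Section~\ref{sec:hard} contains the lower bounds, and Section~\ref{sec:lp} the polynomial-time coefficient. Section~\ref{sec:dyn} treats nonlinear systems, and Section~\ref{sec:graphs} treats arbitrary weights. Section~\ref{sec:concl} concludes. The linear programs are derived in the Appendix.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\ge3$, $[n]=\{1,\dots,n\}$ and $0<\alpha\le1/2$. We write $\one$ for the all-ones vector, $\one_S$ for the indicator vector of $S\subseteq[n]$, and $\e_i$ for the $i$th basis vector. The absolute values of the entries of a vector $x$ are sorted as $|x|_{(1)}\ge|x|_{(2)}\ge\cdots$. We set
\[
\osc(x)=\max_ix_i-\min_ix_i,\qquad \midr(x)=\tfrac12\big(\max_ix_i+\min_ix_i\big).
\]
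Stochastic means row-stochastic, and $A(S,U)=\sum_{i\in S,\,j\in U}a_{ij}$. Inequalities between vectors or matrices are entrywise. For a map $f:[n]\to[n]$, the matrix $P_f$ has $i$th row $\e_{f(i)}^\top$.

The digraph $G(A)$ has the arcs $(i,j)$ with $a_{ij}>0$, and $G_\alpha(A)$ has those with $a_{ij}\ge\alpha$. In a digraph, $F(S)$ is the set of out-neighbors of nodes in $S$. A digraph is \emph{rooted} if some node is reachable from every node. It is \emph{scrambling} if $F(i)\cap F(j)\ne\emptyset$ for all $i,j$. It \emph{has self-loops} if $i\in F(i)$ for all $i$.

\subsection{Basic concepts}

\begin{definition}[Sarymsakov graphs and tree matrices]
A digraph is \emph{Sarymsakov} if, for all disjoint nonempty $S,T\subseteq[n]$,
\[
F(S)\cap F(T)\neq\emptyset\qquad\text{or}\qquad|F(S)|+|F(T)|>|S|+|T|.
\]
The class $\cA(\alpha)$ consists of the stochastic matrices $A$ for which $G_\alpha(A)$ is Sarymsakov. A \emph{tree matrix} is a matrix $(I+P_f)/2$, where $f$ fixes the root of a spanning tree and sends every other node to its parent.
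\end{definition}

\begin{lemma}[Graphs with self-loops]\label{lem:loops}
A digraph with self-loops is Sarymsakov if and only if it is rooted. In particular, $\cA(\alpha)$ contains all tree matrices.
\end{lemma}
\begin{proof}
Since $F(S)\supseteq S$, the Sarymsakov condition fails exactly when there are disjoint nonempty sets with $F(S)=S$ and $F(T)=T$. This happens exactly when at least two strongly connected components are sinks.
\end{proof}

\begin{definition}[Ergodic coefficients]
Let $\cM$ be the space of $n\times n$ matrices with equal row sums. An \emph{ergodic coefficient} is a seminorm $\nu$ on $\cM$ that satisfies $\nu(AB)\le\nu(A)\nu(B)$ and vanishes exactly on the matrices with equal rows. A \emph{consensus seminorm} is a seminorm $N$ on $\R^n$ with kernel $\spn\{\one\}$. Its \emph{induced coefficient} is
\[
\tau_N(A)=\max\{N(Ax):N(x)\le1\}.
\]
\end{definition}

Induced coefficients are ergodic coefficients, and $\tau_1$ is induced by $\osc$~\cite{DSBV}. Seminorms with the same kernel are equivalent. Hence every ergodic coefficient $\nu$ has a constant $C$ such that
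\begin{equation}\label{eq:product}
\tau_1(A_1\cdots A_k)\le C\,\nu(A_1)\cdots\nu(A_k)\qquad\text{for all }k\text{ and }A_1,\dots,A_k\in\cM.
\end{equation}

\begin{remark}[Rootedness without self-loops]
Let $f$ and $g$ send $(1,2,3)$ to $(1,1,2)$ and $(2,3,3)$. Both $P_f$ and $P_g$ have rooted graphs, and their squares have equal rows. However, $P_fP_g$ has two absorbing states. By~\eqref{eq:product}, no ergodic coefficient is less than one on both matrices.
\end{remark}

\section{Sorted Seminorms and Ergodic Coefficients}\label{sec:sorted}

\subsection{Sorted Seminorms and Duality}
We use the distance seminorm of~\cite{DSBV}, with a Lorentz norm in place of the $\ell_p$ norm.

\begin{definition}[Sorted seminorm and coefficient]
For $0<\eps\le1/4$, let $w_1=1-\eps$, $w_2=\eps$, and $w_k=\eps^{k-2}$ for $3\le k\le n$. Define
\[
\|x\|_\eps=\sum_{k=1}^nw_k|x|_{(k)},\qquad N_\eps(x)=\min_{c\in\R}\|x-c\one\|_\eps,\qquad \sigma_\eps=\tau_{N_\eps}.
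\]
\end{definition}

The weights are positive and nonincreasing. Thus $\|x\|_\eps$ is the maximum of $\sum_kw_k|x_{\pi(k)}|$ over permutations $\pi$, and is a norm.

\begin{lemma}[Explicit formulas]\label{lem:formula}
For all $x\in\R^n$ and $A\in\cM$,
\begin{align}
N_\eps(x)&=\sum_{k=2}^n\eps^{k-2}\,\big|x-\midr(x)\one\big|_{(k)},\label{eq:formula}\\
\sigma_\eps(A)&=\max_{z\perp\one,\ \|z\|_\eps^*\le1}\|A^\top z\|^*_\eps,\qquad\text{where}\quad
\|z\|_\eps^*=\max_k\frac{|z|_{(1)}+\dots+|z|_{(k)}}{w_1+\dots+w_k}.\label{eq:dual}
\end{align}
\end{lemma}
\begin{proof}
Let $y=x-\midr(x)\one$. Subtracting $c\one$ from $y$ increases $|y|_{(1)}$ by $|c|$ and decreases each other $|y|_{(k)}$ by at most $|c|$. Since $w_1\ge3/4>\sum_{k\ge2}w_k$, the choice $c=0$ is optimal. Now \eqref{eq:formula} follows from $|y|_{(1)}=|y|_{(2)}$.

Summation by parts gives $z^\top x\le\sum_k|z|_{(k)}|x|_{(k)}\le\|z\|_\eps^*\|x\|_\eps$. Equality holds when $x$ is the sign vector of the $k$ largest entries of $z$, for a maximizing $k$. So $\|\cdot\|^*_\eps$ is the dual norm. Its restriction to $\one^\perp$ is dual to the quotient norm $N_\eps$, and an operator has the same norm as its adjoint.
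\end{proof}

By~\eqref{eq:dual}, $\sigma_\eps$ is an ergodic coefficient in the classical sense of~\cite{Seneta}. By~\eqref{eq:formula}, $(1-\eps)\tau_1\le\sigma_\eps\le\tau_1/(1-\eps)$.

\subsection{Contraction Under Weak Connectivity}

\begin{theorem}[An ergodic coefficient for weak connectivity]\label{thm:main}
Let $A$ be stochastic and $0<\eps\le\alpha/2$.
\begin{enumerate}
\item If $A\in\cA(\alpha)$, then $\sigma_\eps(A)\le1-(1-\eps)\alpha\eps^{n-2}\le1-\eps^{n-1}$.
\item If $G(A)$ is not Sarymsakov, then $\sigma_\eps(A)\ge1$.
\end{enumerate}
Hence, when the nonzero entries of $A$ are at least $\alpha$, we have $\sigma_\eps(A)<1$ if and only if $G(A)$ is Sarymsakov. When the diagonal is also positive, this holds if and only if $G(A)$ is rooted.
\end{theorem}
\begin{proof}
To prove (i), take a nonconstant $x$. By shifting and scaling, assume $\max_ix_i=1$ and $\min_ix_i=-1$. Put
\[
y=Ax-\midr(Ax)\one,\qquad\delta_k=1-|x|_{(k)},\qquad\delta_k'=1-|y|_{(k)},\qquad\delta_{n+1}=2.
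\]
We claim that
\begin{equation}\label{eq:shift}
2\delta_k'\ge\alpha\,\delta_{k+1},\qquad 2\le k\le n.
\end{equation}
Choose $k$ indices that carry the $k$ largest values of $|y_i|$ and include a maximizer and a different minimizer of $y$. Split them into nonempty sets $S$ and $T$, with $y_i\ge|y|_{(k)}$ on $S$ and $y_i\le-|y|_{(k)}$ on $T$. Let
\[
p=\max_{i\in S}\big(1-(Ax)_i\big),\qquad q=\max_{i\in T}\big(1+(Ax)_i\big).
\]
Both numbers are nonnegative. The midpoint cancels in their sum, so $p+q\le2\delta'_k$. All terms of $1\mp(Ax)_i=\sum_ja_{ij}(1\mp x_j)$ are nonnegative. Therefore, in the graph $G_\alpha(A)$,
\[
p\ge\alpha(1-x_j)\quad\text{for }j\in F(S),\qquad q\ge\alpha(1+x_j)\quad\text{for }j\in F(T).
\]
If $F(S)$ and $F(T)$ meet, then $p+q\ge2\alpha\ge\alpha\delta_{k+1}$. Otherwise their union has at least $k+1$ elements. One of these satisfies $1-|x_j|\ge\delta_{k+1}$, and again $p+q\ge\alpha\delta_{k+1}$. This proves~\eqref{eq:shift}.

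Thus $\delta_k'\ge\eps\delta_{k+1}$ for $2\le k<n$, and $\delta_n'\ge\alpha$. Since $\delta_2=0$, formula~\eqref{eq:formula} gives
\[
N_\eps(x)-N_\eps(Ax)=\sum_{k=2}^n\eps^{k-2}(\delta_k'-\delta_k)
\ge\sum_{k=2}^{n-1}\eps^{k-1}\delta_{k+1}+\alpha\eps^{n-2}-\sum_{k=3}^n\eps^{k-2}\delta_k=\alpha\eps^{n-2}.
\]
Statement (i) follows from $N_\eps(x)\le1/(1-\eps)$ and $(1-\eps)\alpha\ge\eps$.

To prove (ii), let $S,T$ violate the Sarymsakov condition in $G(A)$, and put $x=\one_{F(S)}-\one_{F(T)}$. Then $Ax\in[-1,1]^n$ equals $1$ on $S$ and $-1$ on $T$. Both $x$ and $Ax$ have midpoint zero, and $Ax$ has at least as many entries of modulus one as $x$ has nonzero entries. By~\eqref{eq:formula}, $N_\eps(Ax)\ge N_\eps(x)>0$. The last assertion follows from Lemma~\ref{lem:loops}.
\end{proof}

\begin{remark}[The exponent $n-1$ is optimal]\label{rem:optimal}
Let $A\in\cA(\alpha)$ have last row $\e_n^\top$ and $i$th row $(\alpha\e_i+\alpha\e_{i+1}+(1-2\alpha)\e_1)^\top$ for $i<n$. Put $\theta=\alpha/(1-\alpha)$ and $u_i=1-\theta^{n-i}$. For $i<n$ we have $u_i\ge1-2\alpha$, and
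\[
(Au)_i=u_i-(1-2\alpha)\theta^{n-1}\ge(1-\theta^{n-1})u_i.
\]
So the leading block of order $n-1$ has Perron root $\lambda\ge1-\theta^{n-1}$. Its eigenvector, extended by zero, is a nonconstant eigenvector of $A$. By~\eqref{eq:product}, every ergodic coefficient satisfies $\nu(A)\ge\lambda\ge1-(2\alpha)^{n-1}$. In comparison, $\sigma_{\alpha/2}\le1-(\alpha/2)^{n-1}$ on all of $\cA(\alpha)$.
\end{remark}

\section{Complexity of Induced Coefficients and Lyapunov Functions}\label{sec:hard}

\subsection{Induced Coefficients}
The seminorm $N_\eps$ is evaluated by sorting. Its induced coefficient is hard to evaluate, and so is that of every symmetric alternative. We call $N$ \emph{permutation-invariant} if $N(Px)=N(x)$ for all permutation matrices $P$. All the $\ell_p$ consensus seminorms of~\cite{DSBV} have this property.

\begin{theorem}[Hardness of symmetric induced coefficients]\label{thm:hard}
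For each $n$, let $N$ be any permutation-invariant consensus seminorm on $\R^n$ with $\tau_N<1$ on all tree matrices. Then it is NP-hard to decide whether $\tau_N(A)\ge1/n$, given a rational doubly stochastic matrix $A$ of order $n$.
\end{theorem}
\begin{proof}
We reduce from the independent set problem~\cite{Karp}: given a graph $H$ with $p$ vertices and $e$ edges, and $1\le q\le p$, decide whether $H$ has $q$ pairwise nonadjacent vertices. Set
\[
D=e+1,\quad h=(q-1)D+1,\quad r=pD+1,\quad g=\lceil\log_2r\rceil,\quad m=rg,\quad n=2m+1.
\]

\emph{Step 1: an inequality forced by the trees.}
The formula $X(u)=N(u,-u,0)$ defines a norm on $\R^m$. It is invariant under permutations and sign changes. It is therefore nondecreasing in the absolute values of the entries. Let $Y(v)=X(v\otimes\one_g)$ for $v\in\R^r$, where each entry of $v$ is repeated in a block of length $g$. The norm $Y$ has the same properties.

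For $j\in[m]$, consider the following tree with root $n$. Nodes $j$ and $m+j$ have parent $n$. For $i\in[m]\setminus\{j\}$, node $i$ has parent $j$ and node $m+i$ has parent $m+j$. Its matrix maps $(u,-u,0)$ to $(T_ju,-T_ju,0)$, where
\[
(T_ju)_j=u_j/2,\qquad(T_ju)_i=(u_i+u_j)/2\quad(i\ne j).
\]
Hence $X(T_ju)<X(u)$ for $u\ne0$. Let $v=(1,1-\delta_2,\dots,1-\delta_r)$ with $\delta_k\in[0,1]$, and apply $T_1,\dots,T_g$ in this order to $v\otimes\one_g$. Entry $j$ still equals one when $T_j$ is applied. So each step halves the distance to one of every entry outside the first block. By monotonicity and $2^{-g}\le1/r$,
\begin{equation}\label{eq:forced}
Y(1-\delta_2/r,\dots,1-\delta_r/r,\,0)<Y(1,1-\delta_2,\dots,1-\delta_r).
\end{equation}

\emph{Step 2: a matrix that encodes $H$.}
Orient the edges of $H$ arbitrarily. Take $h$ \emph{common} columns and one column for each edge, for a total of $h+e=qD$. For each vertex, form a row with $+1$ in the common columns, $+1$ on its outgoing edges, $-1$ on its incoming edges, and zero elsewhere. Divide this row by its $\ell_1$ norm. Let $B\in\R^{r\times r}$ consist of $D$ copies of each such row and one zero row, padded with zero columns. Its nonzero entries have modulus at least $1/r$. We claim that the operator norm satisfies $\|B\|_Y\ge1$ if and only if $H$ has an independent set of size $q$.

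Suppose that such a set exists. Its $qD$ rows never have opposite signs in a column. So some $v$, with entries $\pm1$ in the first $qD$ positions and zero elsewhere, agrees in sign with all of them. Then at least $qD$ entries of $Bv$ equal one, and $Y(Bv)\ge Y(v)$.

Suppose that no such set exists. Let $\|v\|_\infty=1$, $\delta_k=1-|v|_{(k)}$ and $\delta'_k=1-|Bv|_{(k)}$. The zero row gives $\delta_r'=1$. We show that $\delta_k'\ge\delta_{k+1}/r$ for $k<r$. Take $k$ rows that carry the $k$ largest values of $|Bv|$, and multiply each by a sign that makes its product with $v$ nonnegative. If one of them is zero, then $\delta'_k=1$. Otherwise each signed row $b$ satisfies
\[
\delta_k'\ge1-b^\top v=\sum_j|b_j|\big(1-\operatorname{sign}(b_j)v_j\big),
\]
and all terms are nonnegative. If two signed rows have opposite signs in a column, one of the two corresponding terms is at least $1/r$, and we are done. If not, the common columns force all $k$ signs to be equal, and the edge columns force the vertices involved to be independent. Thus $k\le(q-1)D=h-1$. One of the $h$ common columns has $1-|v_j|\ge\delta_h\ge\delta_{k+1}$, which gives the bound. Monotonicity and~\eqref{eq:forced} now yield $Y(Bv)<Y(v)$. By compactness, $\|B\|_Y<1$.

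\emph{Step 3: a stochastic instance.}
Define $Ev=(v\otimes\one_g,-v\otimes\one_g,0)$ and $\Pi=E^\top/(2g)$, so that $\Pi E=I$. We have $E\Pi=(Q-JQ)/2$, where $Q$ averages within blocks, $J$ exchanges the two halves, and both fix the last coordinate. Since $Q$ is an average of permutation matrices, $Y(\Pi x)=N(E\Pi x)\le N(x)$. It follows that $M=EB\Pi$ satisfies $\tau_N(M)=\|B\|_Y$. The row and column sums of $M$ vanish, and its entries have modulus at most $1/2$. Therefore $A=(\one\one^\top+M)/n$ is doubly stochastic, and $\tau_N(A)=\|B\|_Y/n$. The matrix $A$ is built in polynomial time and does not depend on $N$.
\end{proof}

The theorem concerns exact values. This is the relevant precision, because by Remark~\ref{rem:optimal} the difference between a contraction and a non-contraction can be exponentially small.

\subsection{Polyhedral and Polynomial Lyapunov Functions}
Linear and sum-of-squares programming search for polyhedral and polynomial Lyapunov functions. Both kinds must be exponentially large. Here we assume no symmetry, and in (ii) no convexity or homogeneity.

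\begin{theorem}[Exponential size of Lyapunov functions]\label{thm:size}
\leavevmode
\begin{enumerate}
\item If a consensus seminorm $N$ is a maximum of linear forms and $\tau_N<1$ on all tree matrices, then there are at least $2^n-2$ forms.
\item Let $n\ge5$, and let $V$ be a polynomial with $V(0)=0$ and $V(x)>0$ for $x\notin\spn\{\one\}$. If $V(Ax)\le V(x)$ for all $x$ and all tree matrices $A$, then $\deg V\ge\frac13\,2^{(n-2)/6}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), let $\emptyset\ne S\subsetneq[n]$, and let the form $z$ attain the maximum at $\one_S$. Given $i\in S$, choose a root $j\notin S$. Attach the other nodes of $S$ to $i$, and all remaining nodes, including $i$, to $j$. This tree matrix maps $\one_S$ to $\one_S-\e_i/2$. Hence $z^\top(\one_S-\e_i/2)<z^\top\one_S$, that is, $z_i>0$. Exchanging the roles of $S$ and its complement gives $z_i<0$ for $i\notin S$. So $z$ determines $S$.

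For (ii), we may assume that $V$ is symmetric, by summing it over all permutations of the variables. Let $m=\lfloor(n-1)/2\rfloor\ge2$. Define a substochastic matrix $T$ of order $m$ by $(Tu)_i=(u_{i+1}+u_1)/2$, where $u_{m+1}=0$. The vector $u_i=1-2^{i-m-1}\ge1/2$ satisfies $(Tu)_i=u_i-2^{-m-1}\ge(1-2^{-m})u_i$. So $T$ has an eigenvector $v$ with eigenvalue $\lambda\in[1-2^{-m},1]$.

Put $\Phi(a,b)=V(av,bv,0)$, with zeros in the last $n-2m$ positions. Consider trees rooted at $n$ in which node $1$ has parent $n$ and nodes $2,\dots,m$ have parent $1$. If $n$ is even, node $n-1$ has parent $n$. These trees map the first group $av$ to a permutation of $aTv=\lambda av$. For the second group, either attach each node $m+i$ to $i$, or attach all of them to $n$. By symmetry of $V$,
\begin{equation}\label{eq:plane}
\Phi\big(\lambda a,\tfrac{a+b}2\big)\le\Phi(a,b),\qquad\Phi\big(\lambda a,\tfrac b2\big)\le\Phi(a,b),\qquad\Phi(a,b)=\Phi(b,a)\ge0.
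\end{equation}
The polynomial $\Phi$ is not constant, and by scaling its top homogeneous part also satisfies~\eqref{eq:plane}. So we may take $\Phi$ nonzero and homogeneous of degree $d$, with $1\le d\le\deg V$.

Let $\varphi(t)=\Phi(1,t)$ and $K=[0,t_*]$, where $t_*=1/(2\lambda-1)\ge1$. Let $M=\max_K\varphi>0$ and $\omega=M-\min_K\varphi$. Markov's inequality~\cite{BE} states that $\max|P'|\le d^2\max|P|$ on $[-1,1]$ for polynomials $P$ of degree at most $d$. After centering and rescaling, it gives $|\varphi'|\le d^2\omega/t_*$ on $K$. Euler's identity and symmetry give $d\varphi(1)=2\varphi'(1)$. Therefore $M-\omega\le\varphi(1)\le2d\omega$, and
\begin{equation}\label{eq:kink}
M\le3d\,\omega.
\end{equation}

The maps $g_0(t)=t/(2\lambda)$ and $g_1(t)=(1+t)/(2\lambda)$ have slope at most $2/3$ and satisfy $g_0(K)\cup g_1(K)=K$. By~\eqref{eq:plane}, $\varphi(t)\ge\lambda^d\varphi(g_i(t))$. Some composition of $3d$ of these maps has a maximizer of $\varphi$ in its image of $K$. On that image, $\varphi\ge M-d^2(2/3)^{3d}\omega\ge M-\omega/2$. Applying this composition to a minimizer gives
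\[
M-\omega\ge\lambda^{3d^2}(M-\omega/2)\ge(1-3d^22^{-m})M-\omega/2.
\]
Thus $\omega\le6d^22^{-m}M$. With~\eqref{eq:kink} we obtain $18d^3\ge2^m\ge2^{(n-2)/2}$.
\end{proof}

\section{A Polynomial-Time Ergodic Coefficient}\label{sec:lp}
We now construct a tractable coefficient. It has two ingredients: convex sets $\cE_k$ that contain all products of $k$ matrices from $\cA(\alpha)$, and gauges on pairwise distances that record the progress made by such products. In this section $\alpha$ is rational, and
\[
\gamma=\frac{\alpha}{2n},\qquad\eta=\frac{\gamma^2}{4n^3},\qquad\rho=1-\frac{\eta^{n-1}}n.
\]

\subsection{Expanding Matrices}

\begin{definition}[Expanding matrices]
Let $\cE_0=\{I\}$. For $1\le k\le n-1$, let $\cE_k$ be the convex set of stochastic matrices $A$ such that
\begin{equation}\label{eq:expand}
\gamma^{-k}\big(A(S,U^c)+A(T,W^c)\big)\ge|S|+|T|+k-|U|-|W|
\end{equation}
for all disjoint nonempty $S,T\subseteq[n]$ and all disjoint, possibly empty, $U,W\subseteq[n]$.
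\end{definition}

\begin{lemma}[Products of expanding matrices]\label{lem:graded}
We have $\cA(\alpha)\subseteq\cE_1$, and $\cE_j\cE_k\subseteq\cE_{j+k}$ whenever $j+k\le n-1$.
\end{lemma}
\begin{proof}
Fix $S,T,U,W$ and write $s=|S|+|T|$. For $k=1$, the right side of~\eqref{eq:expand} is at most $n+1$, and is positive only if $|U|+|W|\le s$. In that case, for $A\in\cA(\alpha)$, the inclusions $F(S)\subseteq U$ and $F(T)\subseteq W$ cannot both hold in $G_\alpha(A)$. So the left side is at least $\alpha/\gamma=2n$.

Now let $A\in\cE_j$ and $B\in\cE_k$ with $j,k\ge1$. Put $u_i=\gamma^{-k}B(i,U^c)$ and $v_i=\gamma^{-k}B(i,W^c)$. The left side of~\eqref{eq:expand} for $AB$ at order $j+k$ is
\[
Q=\gamma^{-j}\sum_i\big(A(S,i)u_i+A(T,i)v_i\big).
\]
Since $u_i+v_i\ge\gamma^{-k}\ge2$, the sets $U_t=\{i:u_i<t\}$ and $W_t=\{i:v_i<t\}$ are disjoint for $0<t\le1$. If $U_1$ or $W_1$ is empty, then $Q\ge\gamma^{-j}\ge2n\ge s+j+k$. Otherwise, apply~\eqref{eq:expand} for $A$ to $(S,T,U_t,W_t)$ and integrate over $t$:
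\[
Q\ge\int_0^1\gamma^{-j}\big(A(S,U_t^c)+A(T,W_t^c)\big)\,dt\ge s+j-\sum_{i\in U_1}(1-u_i)-\sum_{i\in W_1}(1-v_i).
\]
By~\eqref{eq:expand} for $B$, applied to $(U_1,W_1,U,W)$, the two sums add up to at most $|U|+|W|-k$.
\end{proof}

\subsection{Gauges on Pairwise Distances}

\begin{definition}[Pair gauges]
For $0\le\ell\le n-1$, let $Z_\ell$ be the set of matrices $z\in[0,1]^{n\times n}$ with zero diagonal such that
\begin{equation}\label{eq:pair}
\sum_{i\in S,\,j\in T}(1-z_{ij})\ge\eta^\ell\big(|S|+|T|+\ell-n\big)
\end{equation}
for all disjoint nonempty $S,T$. For $z\ge0$ with zero diagonal, let $\kappa_\ell(z)=\min\{c\ge0:z\in cZ_\ell\}$.
\end{definition}

Each $Z_\ell$ is compact, convex and stable under decreasing the entries. It contains every such $z$ with entries at most $1/2$. So $\kappa_\ell$ is monotone, subadditive and positively homogeneous. Condition~\eqref{eq:pair} is automatic for $\ell=0$. Hence $\kappa_0(z)=\max_{i,j}z_{ij}$ and $\kappa_0\le\kappa_\ell\le2\kappa_0$. Taking singletons in~\eqref{eq:pair} with $\ell=n-1$ gives
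\begin{equation}\label{eq:wrap}
\kappa_0(z)\le(1-\eta^{n-1})\,\kappa_{n-1}(z)\le\rho^n\kappa_{n-1}(z).
\end{equation}
For stochastic $P$, we write $P*z$ for the matrix $PzP^\top$ with its diagonal set to zero.

\begin{lemma}[Transfer between gauges]\label{lem:transfer}
If $P\in\cE_k$ and $\ell+k\le n-1$, then $\kappa_{\ell+k}(P*z)\le\kappa_\ell(z)$.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$ and $z\in Z_\ell$, so that $P*z$ has entries in $[0,1]$. Fix disjoint nonempty $S,T$ and put $b=|S|+|T|+\ell+k-n<n$. We must show that
\[
\Sigma:=\sum_{i\in S,\,j\in T}\big(1-(P*z)_{ij}\big)=\sum_{i,j}P(S,i)P(T,j)(1-z_{ij})
\]
is at least $\eta^{\ell+k}b$. We may assume $b>0$. Let $\beta=\gamma^k/(2n)$, so that $\beta^2\ge n\eta^k$. The sets $U=\{i:P(S,i)\ge\beta\}$ and $W=\{j:P(T,j)\ge\beta\}$ are nonempty. If they meet, a diagonal term gives $\Sigma\ge\beta^2\ge\eta^{\ell+k}b$. Suppose that they are disjoint. Since $P(S,U^c)+P(T,W^c)<2n\beta=\gamma^k$, inequality~\eqref{eq:expand} and integrality give $|U|+|W|\ge|S|+|T|+k$. Then~\eqref{eq:pair} for $(U,W)$ yields $\Sigma\ge\beta^2\eta^\ell b\ge\eta^{\ell+k}b$.
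\end{proof}

\subsection{The Coefficient}

\begin{definition}[Graded coefficient]
Let $\Delta x$ be the matrix with entries $|x_i-x_j|$. For $x\in\R^n$ and $R\in\cM$, define
\[
\widehat N(x)=\max_{0\le\ell<n}\rho^\ell\kappa_\ell(\Delta x),\qquad
r(R)_{ij}=\max_{\widehat N(x)\le1}|(Rx)_i-(Rx)_j|.
\]
A \emph{decomposition of $A\in\cM$ at level $\ell$} is a finite sum $A=\sum_tc_tP_t+R$, with $c_t\in\R$, $P_t\in\cE_{k_t}$ and $0\le k_t\le\ell$. Its \emph{cost} is
\[
\sum_t|c_t|\rho^{k_t}+\rho^\ell\kappa_\ell(r(R)).
\]
Let $\nu^{(\ell)}(A)$ be the least cost at level $\ell$, and let $\nu_\alpha(A)=\max_{0\le\ell<n}\nu^{(\ell)}(A)$.
\end{definition}

The function $\widehat N$ is a consensus seminorm with $\osc\le\widehat N\le2\osc$, so $r(R)$ is finite. By Lemma~\ref{lem:lp} in the Appendix, the least cost is attained.

\begin{theorem}[A polynomial-time coefficient for weak connectivity]\label{thm:lp}
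The function $\nu_\alpha$ has the following properties.
\begin{enumerate}
\item $\widehat N(Ax)\le\nu_\alpha(A)\widehat N(x)$ for all $A\in\cM$ and $x\in\R^n$.
\item It is an ergodic coefficient, and \eqref{eq:product} holds with $C=2$. Moreover, $\nu_\alpha(I)=1$ and $\nu_\alpha(PAP^\top)=\nu_\alpha(A)$ for permutation matrices $P$.
\item $\nu_\alpha(A)\le\rho\le1-(\alpha/n^4)^{2n}$ for all $A\in\cA(\alpha)$.
\item For rational $A\in\cM$, the number $\nu_\alpha(A)$ is computable exactly in time polynomial in $n$ and the bit lengths of $A$ and $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
For stochastic $P$ we have $(Px)_i-(Px)_j=\sum_{a,b}p_{ia}p_{jb}(x_a-x_b)$. Consequently
\begin{equation}\label{eq:couple}
\Delta(Px)\le P*\Delta x,\qquad r(PR)\le P*r(R).
\end{equation}
To prove (i), take an optimal decomposition of $A$ at level $\ell$. By~\eqref{eq:couple} and Lemma~\ref{lem:transfer},
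\[
\rho^\ell\kappa_\ell(\Delta(Ax))\le\sum_t|c_t|\rho^\ell\kappa_{\ell-k_t}(\Delta x)+\rho^\ell\kappa_\ell(r(R))\widehat N(x)\le\nu^{(\ell)}(A)\widehat N(x).
\]
Now maximize over $\ell$.

For (ii), decompositions can be added and scaled, so $\nu_\alpha$ is a seminorm. If $A$ has equal rows, the decomposition $R=A$ has cost zero. Conversely, if $\nu_\alpha(A)=0$, then $A$ has equal rows by (i). The identity has a decomposition of cost one at every level, so $\nu_\alpha(I)=1$ by (i). All definitions are invariant under relabeling. Statement (i) also gives $\tau_1\le2\nu_\alpha$.

It remains to prove submultiplicativity. Take an optimal decomposition $A=\sum_tc_tP_t+R$ at level $\ell$. For each $t$, take an optimal decomposition $B=\sum_uc_{tu}P_{tu}+R_t$ at level $\ell-k_t$, with $P_{tu}\in\cE_{k_{tu}}$. Then
\[
AB=\sum_{t,u}c_tc_{tu}P_tP_{tu}+\Big(\sum_tc_tP_tR_t+RB\Big).
\]
By Lemma~\ref{lem:graded}, this is a decomposition at level $\ell$, with $P_tP_{tu}\in\cE_{k_t+k_{tu}}$. By~\eqref{eq:couple} and Lemma~\ref{lem:transfer}, $\kappa_\ell(r(P_tR_t))\le\kappa_{\ell-k_t}(r(R_t))$. By (i), $r(RB)\le\nu_\alpha(B)\,r(R)$. So the cost is at most
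\[
\sum_t|c_t|\rho^{k_t}\Big(\sum_u|c_{tu}|\rho^{k_{tu}}+\rho^{\ell-k_t}\kappa_{\ell-k_t}(r(R_t))\Big)+\nu_\alpha(B)\,\rho^\ell\kappa_\ell(r(R)).
\]
Each expression in large parentheses equals $\nu^{(\ell-k_t)}(B)\le\nu_\alpha(B)$. Hence $\nu^{(\ell)}(AB)\le\nu^{(\ell)}(A)\nu_\alpha(B)$.

For (iii), Lemma~\ref{lem:graded} gives $A\in\cE_1$. At every level $\ell\ge1$, the decomposition with the single term $P_1=A$ costs $\rho$. At level zero take $R=A$. By~\eqref{eq:wrap},
\[
\osc(Ax)\le\kappa_0(\Delta x)\le\rho^n\kappa_{n-1}(\Delta x)\le\rho\,\widehat N(x),
\]
so the cost $\kappa_0(r(A))$ is at most $\rho$. The bound on $\rho$ follows from $\eta=\alpha^2/(16n^5)\ge\alpha^2/n^8$.

Statement (iv) follows from Lemma~\ref{lem:lp}, since rational linear programs are solvable exactly in polynomial time~\cite{Schrijver}.
\end{proof}

If $A$ is stochastic and $G(A)$ is not rooted, then $\tau_1(A^k)=1$ for all $k$, and so $\nu_\alpha(A)\ge1$. Thus, for stochastic matrices with positive diagonal and nonzero entries at least $\alpha$, we again have $\nu_\alpha(A)<1$ if and only if $G(A)$ is rooted.

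\section{Semicontracting Dynamical Systems}\label{sec:dyn}
The seminorm $N_\eps$ does not depend on the graph. It therefore applies when the graph of the Jacobian varies with time and with the state. Let $f$ and its state Jacobian $Df$ be continuous. In the next statement, $x$ and $y$ are two trajectories in a convex set, and the hypotheses hold on that set at all times.

\begin{corollary}[Strong semicontractivity under weak connectivity]\label{cor:dyn}
\leavevmode
\begin{enumerate}
\item Let $x(k+1)=f(k,x(k))$ with $Df\in\cA(\alpha)$, and let $\eps=\alpha/2$. Then
\[
N_\eps(x(k)-y(k))\le(1-\eps^{n-1})^k\,N_\eps(x(0)-y(0)).
\]
\item Let $\dot x=f(t,x)$, where $-Df$ is a Laplacian matrix with diagonal entries at most $d$, and its arcs of weight at least $a>0$ form a rooted graph. Let $\eps=a/(2(d+a))$ and $c=(1-\eps)a\eps^{n-2}$. Then
\[
N_\eps(x(t)-y(t))\le e^{-ct}N_\eps(x(0)-y(0)).
\]
\item If the hypotheses hold for $Df^\top$ instead, and $x(0)-y(0)\perp\one$, then the same bounds hold with $\|\cdot\|^*_\eps$ in place of $N_\eps$.
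\end{enumerate}
\end{corollary}
\begin{proof}
The difference $z=x-y$ obeys a linear equation whose matrix $J$ is the average of $Df$ over the segment from $y$ to $x$. Part (i) follows from Theorem~\ref{thm:main} and the convexity of $\sigma_\eps$. In (ii), $I+Df/(d+a)$ belongs to $\cA(\alpha)$ for $\alpha=a/(d+a)\le1/2$, by Lemma~\ref{lem:loops}. Its coefficient is thus at most $1-c/(d+a)$. Convexity gives $\sigma_\eps(I+hJ)\le1-hc$ for $0\le h\le1/(d+a)$. So the upper right derivative of $N_\eps(z)$ is at most $-cN_\eps(z)$, and Gr\"onwall's inequality applies. In (iii), $z$ stays orthogonal to $\one$, and we repeat these arguments using~\eqref{eq:dual}.
\end{proof}

\begin{example}[Average-reward value iteration]
Consider a finite Markov decision process with undiscounted Bellman operator $\mathcal T$. Suppose that, under every deterministic stationary policy, the transitions of probability at least $2\alpha$ form a rooted graph. The map $x\mapsto(x+\mathcal Tx)/2$ is continuous and piecewise affine, with linear parts in $\cA(\alpha)$. Splitting a segment into affine pieces shows that it is a one-step contraction in $N_{\alpha/2}$. One seminorm serves all such processes on $n$ states.
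\end{example}

\section{Graph Theoretical Conditions for Arbitrary Weights}\label{sec:graphs}
We finally determine when the bound $\alpha$ can be removed. For a digraph $G$, let $\cS(G)$ be the set of stochastic matrices with $G(A)=G$. Call a node $u$ \emph{interior} if $F(u)$ is contained in the strongly connected component of $u$.

\begin{theorem}[Graphs with a weight-independent coefficient]\label{thm:graphs}
For a digraph $G$ with self-loops, the following are equivalent.
\begin{enumerate}
\item Some consensus seminorm $N$ satisfies $\tau_N(A)<1$ for all $A\in\cS(G)$.
\item There are a function $c:\cS(G)\to[0,1)$ and a constant $C$ such that $\tau_1(A_1\cdots A_k)\le C\,c(A_1)\cdots c(A_k)$ for all $k$ and all $A_1,\dots,A_k\in\cS(G)$.
\item Every two interior nodes have a common out-neighbor.
\end{enumerate}
If $G$ is strongly connected, these conditions hold if and only if $G$ is scrambling.
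\end{theorem}
\begin{proof}
By~\eqref{eq:product}, (i) implies (ii).

Assume (ii). Call a map $f:[n]\to[n]$ a \emph{selection} if $f(i)\in F(i)$ for all $i$. Then $P_f$ is a limit of matrices in $\cS(G)$. Fix $A\in\cS(G)$, and let $h$ be a composition of selections. Since $c\le1$ and $\tau_1$ is continuous,
\begin{equation}\label{eq:limit}
\tau_1\big((AP_h)^k\big)\le C\,c(A)^k\longrightarrow0.
\end{equation}
Let $u$ be interior and $j\in F(u)\setminus\{u\}$. The arc $(u,j)$ lies on a simple cycle. The permutation $\pi$ that advances this cycle and fixes all other nodes is a selection. So is the map $g$ that agrees with $\pi$ except that $g(j)=j$. Since $\pi^{-1}$ is a power of $\pi$, the map $\pi^{-1}\circ g$ is a composition of selections. It sends $j$ to $u$ and fixes every other node.

Suppose that interior nodes $u,v$ have $F(u)\cap F(v)=\emptyset$. Composing the maps just constructed gives a map $h$ that sends $F(u)$ to $u$ and $F(v)$ to $v$. Rows $u$ and $v$ of $AP_h$ are then $\e_u^\top$ and $\e_v^\top$. This contradicts~\eqref{eq:limit}, so (iii) holds.

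Assume (iii). Every node of a sink component is interior. So there is a single sink component $C_0$, it is scrambling, and no node outside it is interior. Order the other components $C_1,\dots,C_m$ so that no arc leaves any of the sets $V_k=C_0\cup\dots\cup C_k$. Define
\[
N(x)=\sum_{k=0}^m\osc(x|_{V_k}).
\]
No term increases under $A\in\cS(G)$. Let $x$ be nonconstant, and let $k$ be the first index whose term is positive. If $k=0$, that term decreases strictly because $C_0$ is scrambling. If $k\ge1$, then $x$ is constant on $V_{k-1}$. Every node of $V_k$ has an arc into $V_{k-1}$, and so gives positive weight to this constant. The $k$th term again decreases strictly. Hence $N(Ax)<N(x)$, and $\tau_N(A)<1$ by compactness.

In a strongly connected graph every node is interior, which gives the last assertion.
\end{proof}

For example, take self-loops at all nodes. A rooted graph with no other cycles needs no bound on its weights. A connected undirected graph needs one exactly when its diameter is at least three.

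\section{Conclusions}\label{sec:concl}
Under the standard lower bound on the weights, weak connectivity is equivalent to one-step contraction in an explicit sorted seminorm. Every permutation-invariant seminorm with this property has an NP-hard induced coefficient, whereas a submultiplicative coefficient can be evaluated in polynomial time. For graphs with self-loops, the bound on the weights is needed exactly outside the class in Theorem~\ref{thm:graphs}.

Three questions remain. We do not know whether Theorem~\ref{thm:hard} holds without permutation invariance. The programs for $\nu_\alpha$ are large, and its guaranteed gap $(\alpha/n^4)^{2n}$ is smaller than the gap $(\alpha/2)^{n-1}$ of the sorted coefficient; both may be improvable. Finally, our degree bound uses directed trees, and we have not proved it for the undirected equal-neighbor model of~\cite{JLM,OT}.

\appendices
\section{Linear Programming Formulation}
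Call a condition \emph{representable} if it is equivalent to the solvability, in auxiliary variables, of a system of linear inequalities that can be written down in time polynomial in $n$ and the bit length of $\alpha$.

\begin{lemma}[The least cost is a linear program]\label{lem:lp}
For each $\ell$, the number $\nu^{(\ell)}(A)$ is the optimal value of a feasible and bounded linear program of polynomial size, in which $A$ appears only on the right-hand side.
\end{lemma}
\begin{proof}
We recall the standard linear formulation of minimum cuts~\cite{PR}. Let
\[
Q(y)=c_0+\sum_ac_ay_a+\sum_{a,b}c_{ab}\max\{y_a-y_b,0\},\qquad c_{ab}\ge0,
\]
where the binary variables $y_a$ obey a feasible set of constraints of the forms $y_a\le y_b$, $y_a=0$ and $y_a=1$. If $y$ is feasible with entries in $[0,1]$, then the indicator vectors $y^t$ of $\{a:y_a>t\}$ are feasible for $0<t<1$, and $Q(y)=\int_0^1Q(y^t)\,dt$. So the binary minimum equals the relaxed minimum. The latter is a linear program in which the coefficients $c$ occur only in the objective. By linear programming duality, the condition $\min Q\ge0$ is representable as a condition on these coefficients.

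First, let $k\ge1$. The condition ``$c\ge0$ and $B\in c\,\cE_k$'' says that $B\ge0$, $B\one=c\one$, and
\[
B(S,U^c)+B(T,W^c)-c\gamma^k\big(|S|+|T|+k-|U|-|W|\big)\ge0
\]
for all admissible sets. The left side has the form $Q$ in the indicator variables of $S$, $U$, $T^c$ and $W^c$, with coefficients linear in $(B,c)$. Disjointness reads $S\subseteq T^c$ and $U\subseteq W^c$. To impose nonemptiness, we write one such condition for each pair $i\ne j$, fixing $i\in S$ and $j\in T$. The condition is therefore representable. For $k=0$ it is simply $B=cI$ with $c\ge0$.

Second, $\kappa_j(z)\le c$ says that the entries of $z$ lie in $[0,c]$ and that
\[
\sum_{a\in S,\,b\in T}(c-z_{ab})-c\eta^j\big(|S|+|T|+j-n\big)\ge0
\]
for all disjoint nonempty $S,T$. This has the form $Q$ in the indicators of $S$ and $T^c$, so it is representable in $(z,c)$.

Third, $\widehat N(x)\le1$ holds exactly when some $z\ge\Delta x$ with zero diagonal satisfies $\kappa_j(z)\le\rho^{-j}$ for all $j$. The unit ball of $\widehat N$ is thus a representable symmetric polyhedron. The inequality $r(R)_{ab}\le z_{ab}$ bounds the maximum of the linear form $(\e_a-\e_b)^\top Rx$ over this fixed polyhedron. By duality, it is representable in $(R,z)$.

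Finally, each $\cE_k$ is convex, so terms of a decomposition with the same $k$ and the same sign can be merged. Hence $\nu^{(\ell)}(A)$ is the minimum of $\sum_{k=0}^\ell\rho^k(c_k^++c_k^-)+\rho^\ell c$ subject to
\[
A=\sum_{k=0}^\ell(B_k^+-B_k^-)+R,\qquad c_k^\pm\ge0,\qquad B_k^\pm\in c_k^\pm\cE_k,\qquad r(R)\le z,\qquad\kappa_\ell(z)\le c.
\]
All constraints are representable. The choice $R=A$ is feasible, and the objective is nonnegative.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Markov} A. A. Markov, ``Extension of the law of large numbers to dependent quantities'' (in Russian), \emph{Izv. Fiz.-Mat. Obshch. Kazan. Univ.}, vol. 15, 1906.
\bibitem{Dobrushin} R. L. Dobrushin, ``Central limit theorem for nonstationary Markov chains. I,'' \emph{Theory Probab. Appl.}, vol. 1, 1956.
\bibitem{Hajnal} J. Hajnal, ``Weak ergodicity in non-homogeneous Markov chains,'' \emph{Proc. Cambridge Philos. Soc.}, vol. 54, 1958.
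\bibitem{Sarymsakov} T. A. Sarymsakov, ``Inhomogeneous Markov chains,'' \emph{Theory Probab. Appl.}, vol. 6, 1961.
\bibitem{Moreau} L. Moreau, ``Stability of multiagent systems with time-dependent communication links,'' \emph{IEEE Trans. Autom. Control}, vol. 50, 2005.
\bibitem{CMA} M. Cao, A. S. Morse, and B. D. O. Anderson, ``Reaching a consensus in a dynamically changing environment: A graphical approach,'' \emph{SIAM J. Control Optim.}, vol. 47, 2008.
\bibitem{DSBV} G. De Pasquale, K. D. Smith, F. Bullo, and M. E. Valcher, ``Dual seminorms, ergodic coefficients and semicontraction theory,'' \emph{IEEE Trans. Autom. Control}, vol. 69, 2024. arXiv:2201.03103.
\bibitem{OM} R. Ofir and A. S. Morse, ``On determining the convergence rate of an infinite product of stochastic matrices,'' arXiv:2607.03623, 2026.
\bibitem{Seneta} E. Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed. Springer, 1981.
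\bibitem{IS} I. C. F. Ipsen and T. M. Selee, ``Ergodicity coefficients defined by vector norms,'' \emph{SIAM J. Matrix Anal. Appl.}, vol. 32, 2011.
\bibitem{Les} A. Le\v{s}anovsk\'y, ``Coefficients of ergodicity generated by non-symmetrical vector norms,'' \emph{Czechoslovak Math. J.}, vol. 40, 1990.
\bibitem{KR} R. K\"uhne and A. Rhodius, ``A characterization of Dobrushin's coefficient of ergodicity,'' \emph{Z. Anal. Anwend.}, vol. 9, 1990.
\bibitem{OLMA} R. Ofir, J. Liu, A. S. Morse, and B. D. O. Anderson, ``Consensus seminorms and their applications,'' arXiv:2505.04580, 2025.
\bibitem{HNP} G. Horv\'ath, C. L. Nehaniv, and K. Podoski, ``The maximal subgroups and the complexity of the flow semigroup of finite (di)graphs,'' \emph{Int. J. Algebra Comput.}, vol. 27, 2017.
\bibitem{Hsu} S.-P. Hsu, ``Sarymsakov-type semigroups with support dominance and nested mixing cores,'' arXiv:2609.05050, 2026.
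\bibitem{RS} G.-C. Rota and G. Strang, ``A note on the joint spectral radius,'' \emph{Indag. Math.}, vol. 22, 1960.
\bibitem{CCSW} Z. Chen, Z. Chen, N. Si, and S. Wang, ``Achieving $\varepsilon^{-2}$ dependence for average-reward Q-learning with a new contraction principle,'' arXiv:2601.21301, 2026.
\bibitem{Lorentz} G. G. Lorentz, ``Some new functional spaces,'' \emph{Ann. of Math.}, vol. 51, 1950.
\bibitem{HT} J. M. Hendrickx and J. N. Tsitsiklis, ``Convergence of type-symmetric and cut-balanced consensus seeking systems,'' \emph{IEEE Trans. Autom. Control}, vol. 58, 2013.
\bibitem{JLM} A. Jadbabaie, J. Lin, and A. S. Morse, ``Coordination of groups of mobile autonomous agents using nearest neighbor rules,'' \emph{IEEE Trans. Autom. Control}, vol. 48, 2003.
\bibitem{OT} A. Olshevsky and J. N. Tsitsiklis, ``On the nonexistence of quadratic Lyapunov functions for consensus algorithms,'' \emph{IEEE Trans. Autom. Control}, vol. 53, 2008.
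\bibitem{MBC} P. Mason, U. Boscain, and Y. Chitour, ``Common polynomial Lyapunov functions for linear switched systems,'' \emph{SIAM J. Control Optim.}, vol. 45, 2006.
\bibitem{AJ} A. A. Ahmadi and R. M. Jungers, ``Lower bounds on complexity of Lyapunov functions for switched linear systems,'' \emph{Nonlinear Anal. Hybrid Syst.}, vol. 21, 2016.
\bibitem{HO} J. M. Hendrickx and A. Olshevsky, ``Matrix $p$-norms are NP-hard to approximate if $p\neq1,2,\infty$,'' \emph{SIAM J. Matrix Anal. Appl.}, vol. 31, 2010.
\bibitem{Karp} R. M. Karp, ``Reducibility among combinatorial problems,'' in \emph{Complexity of Computer Computations}. Plenum, 1972.
\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.
\bibitem{Schrijver} A. Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{PR} J.-C. Picard and H. D. Ratliff, ``Minimum cuts and related problems,'' \emph{Networks}, vol. 5, 1975.
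\end{thebibliography}
\end{document}
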